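\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title{Provable Low-Amplitude Defibrillation with an Arbitrarily Coarse Mesh on One Face of a Model Ventricle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak stimulation on a mesh of lines can remove the spiral turbulence that underlies ventricular fibrillation. The evidence for this comes from simulations of particular meshes, walls and initial states. We prove that a scheme of this kind works for any line spacing, any wall thickness and any initial state in the Panfilov model with a single, sufficiently small recovery rate $\epsilon$. It uses no feedback, and only parallel strips on one face are stimulated. The signal is a finite train of pulses of alternating sign plus an arbitrarily weak random current. The pulse amplitude, $46.4\,\mu$A/cm$^2$, does not depend on the spacing, the thickness or the size of the tissue. The probability of failure is exponentially small in $1/\epsilon$. For the original, state-dependent recovery rates we prove that one exponentially decaying pulse defibrillates every initial state, though at an amplitude that grows with the distance from the electrodes.
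\end{abstract}

\maketitle

In ventricular fibrillation (VF), broken spiral and scroll waves of electrical activation take over the ventricles and stop them from pumping blood. The standard treatment is a shock strong enough to act on the whole heart, and such shocks are painful and can damage tissue. This has motivated a long search for gentler methods \cite{review}. Sinha, Pande and Pandit \cite{SPP} found numerically that spiral turbulence in the Panfilov model \cite{PH} can be removed by stimulating a coarse mesh of lines. They used $57.3\,\mu$A/cm$^2$ for a sheet of side 64 mm and $250\,\mu$A/cm$^2$ for one of side 256 mm. With a pulse train on one face they also controlled walls up to 8 mm thick.

Simulations cannot tell whether such a scheme works for all turbulent states, or whether its amplitude must grow as the mesh becomes coarser and the wall thicker. There is reason for doubt. The direct effect of an electrode dies out within about a millimetre, and the waves it emits can be blocked by refractory tissue. We show here that, when recovery is slow, {\em one fixed, low amplitude suffices for every spacing, thickness and initial state}. Our scheme first steers the recovery variable, throughout the tissue, to the value at which wave fronts stall. A single pulse can then switch off the whole medium. All our results are analytical.

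The model, with a stimulus $J(t)$ on an electrode whose indicator function is $\chi(\rr)$, is
\begin{equation}
\begin{aligned}
\partial_t e&=\nabla^2e-f(e)-g+J(t)\chi(\rr),\\
\partial_t g&=\epsilon(e,g)\,(3e-g).
\end{aligned}\label{model}
\end{equation}
Here $e$ is the excitation and $g$ the recovery variable. We have $f(e)=20e$ for $e\le e_1$, $f(e)=0.06-3e$ for $e_1\le e\le e_2$, and $f(e)=15(e-1)$ for $e\ge e_2$. Continuity fixes $e_1=0.06/23$ and $e_2=15.06/18$, which round to the values $0.0026$ and $0.837$ of Ref.~\cite{SPP}. In that work $\epsilon(e,g)$ equals $1$ for $e>e_2$, equals $0.3$ if $e<e_1$ and $g<1.8$, and equals $1/75$ otherwise. We call these the {\em original rates} and treat them in Theorem 2. Until then $\epsilon$ is a small constant, as in the usual FitzHugh-Nagumo equations. The units of length, time and current density are 1 mm, 5 ms and $24.44\,\mu$A/cm$^2$ \cite{SPP}.

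The tissue is a sheet $[0,L]^2$ ($d=2$) or a wall $[0,L]^2\times[0,H]$ ($d=3$), with no-flux boundaries; the sides may instead be periodic. Let $b=0.75$ and $H>b$, and let $L$ be a multiple of the spacing $\ell$. The electrode must contain the parallel strips $\mathrm{dist}(x,\ell\mathbb Z)\le w/2$. For $d=2$ their width is $w=2b=1.5$ mm, as in Ref.~\cite{SPP}. For $d=3$ they occupy only the surface layer $z\le b$. We write $\chi_0$ for their indicator function. Any measurable electrode with $\chi\ge\chi_0$ is allowed, such as a square mesh. An {\em initial state} is any pair of measurable fields with $|e|\le2$ and $|g|\le6$. This range is generous, since an action potential has height about $0.9$, and we assume no smoothness.

The stall value $g_*$ is the one for which the two lobes of $F=f+g_*$ have equal areas \cite{TK}. The lobes are triangles of heights $p=g_*+20e_1$ and $p'=2.45-g_*$, with areas $23p^2/120$ and $p'^2/5$. Hence $g_*\simeq1.212$, $p\simeq1.264$, $p'\simeq1.238$, and each area is $\simeq0.306$. The outer zeros of $F$ are $h_-=-g_*/20$ and $h_+=1-g_*/15$. The potential $W(u)=\int_{h_-}^uF$ is nonnegative and vanishes only at $h_\pm$, and
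\begin{equation}
|F|<1.27,\qquad W<0.31\qquad\text{on }[h_-,h_+].\label{numbers}
\end{equation}
We define $\theta\simeq0.474$ by
\begin{equation}
3[\theta h_++(1-\theta)h_-]=g_*.\label{theta}
\end{equation}

Our scheme uses positive and negative pulses, $J=\pm A$, of duration $\tau_w$ and amplitude
\[
A=1.9,\quad\text{i.e., }46.4\,\mu\text{A/cm}^2 .
\]
Starting at time $\tau_0/\epsilon$ we apply $n$ cycles, each of length $\Delta/\epsilon$. A positive pulse opens each cycle, and a negative pulse starts a time $\theta\Delta/\epsilon$ later. One more negative pulse follows the last cycle, and then $J=0$. From $t=0$ until that last pulse, whenever no pulse is on, we apply a weak {\em dither}: $J=\sigma s_j$ for $j\tau_d\le t<(j+1)\tau_d$. The $s_j$ are independent and uniformly distributed on $[0,1]$. The same signal goes to every point of the electrode.

\medskip\noindent{\bf Theorem 1.} {\em Let $d=2$ and $w=1.5$, or let $d=3$, with any thickness $H>b$ and a sufficiently large width $w=w(H)$. Take any spacing $\ell>w$ and any $\sigma_0>0$. There are positive constants $\sigma\le\sigma_0$, $\tau_d$, $\tau_w$, $\tau_0$, $\Delta$, $n$, $\epsilon_0$, $c$ and $C$, depending only on $\ell$, $H$ and $\sigma_0$, with the following property. For every $0<\epsilon<\epsilon_0$, every $L$ and every initial state, with probability at least
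\begin{equation}
1-CL^2\exp(-c/\epsilon),\label{prob}
\end{equation}
we have $e<e_1$ everywhere at all times after the last pulse, and $(e,g)\to(0,0)$ uniformly and exponentially fast.}\medskip

Thus the fraction $w/\ell$ of the face that is stimulated can be as small as we like, at no cost in amplitude. The number and duration of the pulses do not depend on $L$ or $\epsilon$. Moreover, $L$ may be exponentially large in $1/\epsilon$, whereas a front travels a distance of order $1/\epsilon$ in one recovery time. The result therefore does not rely on the tissue being too small to hold spirals.

Before giving the proof we set out the four facts on which it rests. We extend all fields by reflection or periodicity, so that $(x,y)$ ranges over $\mathbb R^2$ and $z$, if present, over a circle of length $2H$. We write $B_R$ for the set of points whose horizontal distance $\varrho$ from a given centre is at most $R$. In each statement $\epsilon$ is taken small after all other constants have been fixed.

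(a) {\em The dither flattens $g$.} Given $R,\delta_1>0$, we can choose $\sigma\le\min(\sigma_0,\delta_1)$, $\tau_d$ and $\tau_0$ so that the following holds for any fixed $n,\Delta,\tau_w$. With probability at least (\ref{prob}), $g$ varies by at most $\delta_1$ over every $B_R$, at each time from $\tau_0/\epsilon$ to the end of the last pulse.

(b) {\em Near the stall value, one pulse switches the tissue between the strips.} There are $\tau_w$ and $\delta\in(0,0.005]$, and for each $R'$ there is an $R\ge R'$, with the following property. If $g\ge g_*-\delta$ on $B_R$ throughout a negative pulse, then $e\le h_-$ on the concentric $B_{R'}$ when it ends. If $g\le g_*+\delta$ on $B_R$ throughout a positive pulse, then $e\ge h_+$ on $B_{R'}$ when it ends.

(c) {\em The cycles clamp a flat $g$ at the stall value.} For suitable $R,\delta_1,\Delta$ and $n$, the flatness in (a) implies that $|g-g_*|\le\delta$ everywhere throughout the last pulse.

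(d) {\em The tissue then recovers without firing.} If $e\le h_-$ and $|g-g_*|\le0.005$ everywhere, and $J=0$ from then on, then $e$ stays below $e_1$ and $(e,g)\to(0,0)$ uniformly and exponentially fast.

By (a) and (c), fact (b) applies to the last pulse at every point. Fact (d) then gives Theorem 1.

We need three preliminary estimates. First, for $|J|\le A$ the reaction terms do not point out of the rectangle $|e|\le2$, $|g|\le6$. This rectangle is therefore invariant \cite{RS}, and $|\partial_tg|\le12\epsilon$. Duhamel's formula gives an absolute constant $M$ such that
\begin{equation}
|\nabla u|\le M\max(1,t^{-1/2})\label{grad}
\end{equation}
whenever $|u|\le2$ and $|\partial_tu-\nabla^2u|\le48$ for $t>0$. In particular this holds for $u=e$.

Second, the tissue has only two extended directions. For every $R$ there is thus a smooth, compactly supported $\zeta(x,y)$, equal to $1$ on $B_R$, with $\int|\nabla\zeta|^2$ as small as we wish. It is obtained by smoothing a function that falls slowly and linearly in $\ln\varrho$. We call it a {\em logarithmic cutoff}.

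Third, let $\|(u,v)\|=\sup_\rr\max(|u|,|v|/9)$. Suppose that bounded fields obey
\begin{equation}
\partial_tu=\nabla^2u-\mu u-v,\qquad \partial_tv=\eta\,(3u-v+\rho),\label{lin}
\end{equation}
where $\mu,\eta,\rho$ are measurable functions of $(\rr,t)$ with $9.5\le\mu\le20$, $0<\eta_0\le\eta\le1$ and $|\rho|\le1.5\|(u,v)\|$. Then
\begin{equation}
\|(u,v)(t)\|\le\|(u,v)(0)\|\exp(-\eta_0t/2).\label{contract}
\end{equation}
To see this, put $a(t)=[\|(u,v)(0)\|+\nu]\exp(-\eta_0t/2)$ with $\nu>0$. As long as $\|(u,v)\|\le a$,
\begin{align*}
(\partial_t-\nabla^2+\mu)(a\pm u)&\ge(\mu-9-\eta_0/2)a\ge0,\\
(\partial_t+\eta)(9a\pm v)&\ge4.5(\eta-\eta_0)a\ge0 .
\end{align*}
Hence $a-|u|\ge\nu\exp(-20t)$ and $9a-|v|\ge9\nu\exp(-t)$, so the bound is never lost. Letting $\nu\to0$ gives (\ref{contract}).

We now prove (a), which is the main step. The idea is that $\nabla g$ can grow only if it is positively correlated with $\nabla e$. Such a correlation requires the $e$ field to linger near an unstable pattern, and the dither prevents this.

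Consider first a single dither interval with the recovery variable frozen:
\begin{equation}
\partial_tu=\nabla^2u-f(u)-G+q+s\sigma\chi,\qquad 0<t<\tau_d .\label{frozen}
\end{equation}
Here $s$ is uniform on $[0,1]$. The data $u(\rr,0)$, $G(\rr)$ and $q(\rr)$ do not depend on $s$, and they satisfy $|u(\rr,0)|\le2$, $|G|\le6$, $|\nabla G|\le6M$ and $|q|\le\sigma\le1$. Then $|u|\le2$ and (\ref{grad}) holds. We claim that, for any smooth, compactly supported $\zeta(x,y)$,
\begin{equation}
\E\,\frac1{\tau_d}\int_0^{\tau_d}\!dt\int\zeta^2\,\nabla u\cdot\nabla G\le M^2\!\int|\nabla\zeta|^2+C_\zeta\sigma+o(1).\label{key}
\end{equation}
Constants $C_\zeta$ depend only on $\zeta$ and $H$. The term $o(1)$ tends to zero as $\tau_d\to\infty$ at fixed $\zeta$ and $\sigma$, uniformly in the data and in translations of $\zeta$.

In proving (\ref{key}) we may mollify $f$, $G$, $q$ and $\chi$, so that $u$ is smooth. The bounds below are uniform in the mollification. The left side passes to the limit because $\nabla u$ converges weakly, subject to (\ref{grad}), while $\nabla G$ converges boundedly almost everywhere. The interval $t<2$ contributes $O(1/\tau_d)$, so we use the average $\langle\cdot\rangle=\tau_d^{-1}\int_2^{\tau_d}(\cdot)\,dt$. Let $K$ be the support of $\zeta$.

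We begin by showing that $u$ moves slowly on $K$ on average. Let $\xi$ be a logarithmic cutoff equal to $1$ on a fixed neighbourhood $K'$ of $K$. For $t\ge1$,
\begin{align*}
\frac d{dt}\int\xi^2\Big[\tfrac12|\nabla u|^2+\int_0^uf+(G-q-s\sigma\chi)u\Big]
&=-\int\xi^2u_t^2-2\int\xi u_t\,\nabla\xi\cdot\nabla u\\
&\le-\tfrac12\int\xi^2u_t^2+2M^2\!\int|\nabla\xi|^2 .
\end{align*}
The bracket is bounded, so
\[
\frac1{\tau_d}\int_1^{\tau_d}\!dt\int_{K'}u_t^2\le4M^2\!\int|\nabla\xi|^2+\frac{C_\xi}{\tau_d}.
\]
Since $\int|\nabla\xi|^2$ can be made arbitrarily small, the left side is $o(1)$. Next, $v=u_t$ obeys $v_t=\nabla^2v-f'(u)v$ with $|f'|\le20$. Multiply this by $v$ and by the square of a cutoff that vanishes at $t=1$ and outside $K'$. Integration gives $\int_2^{\tau_d}\!\int_K|\nabla v|^2\le C_\zeta\int_1^{\tau_d}\!\int_{K'}v^2$. Thus, uniformly in $s$,
\begin{equation}
\Big\langle\int_K\big(u_t^2+|\nabla u_t|^2\big)\Big\rangle=o(1).\label{slow}
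\end{equation}

The dither enters through $\phi=\partial u/\partial s$, which solves
\[
\phi_t=\nabla^2\phi-f'(u)\phi+\sigma\chi,\qquad\phi(\rr,0)=0 .
\]
By the maximum principle, for $t\ge1$,
\[
\phi\ge\sigma\int_0^1\exp[t'(\nabla^2-20)]\chi\,dt'\ge c_1\sigma .
\]
Here $c_1=c_1(\ell,H)>0$, because the heat kernel is positive and the strips are periodic. On the other hand, $\E\phi=u|_{s=1}-u|_{s=0}\le4$. Since $(\ln\phi)^2\le\phi$ for $\phi\ge1$, we obtain
\begin{equation}
\E(\ln\phi)^2\le\Gamma^2\equiv[\ln(c_1\sigma)]^2+4\qquad\text{for all }\rr\text{ and all }t\ge1.\label{log}
\end{equation}
This bound does not grow with time.

The stability of the pattern $u$ is measured by $Q[\psi]=\int(|\nabla\psi|^2+f'(u)\psi^2)$, for compactly supported $\psi$. The equation for $\phi$ gives $f'(u)\ge\nabla^2\phi/\phi-\partial_t\ln\phi$. Also, as in Picone's identity,
\[
\int\Big(|\nabla\psi|^2+\psi^2\frac{\nabla^2\phi}\phi\Big)=\int|\nabla\psi-\psi\nabla\ln\phi|^2\ge0 .
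\]
Therefore $-Q[\psi]\le\int\psi^2\,\partial_t\ln\phi$. We take $\psi=\zeta\,\partial_iu$, which is bounded by (\ref{grad}), and integrate by parts in time. The Cauchy-Schwarz inequality, (\ref{log}) and (\ref{slow}) give
\begin{equation}
-\E\langle Q[\zeta\partial_iu]\rangle\le C_\zeta\Gamma\Big[\frac1{\tau_d}+\Big(\E\Big\langle\int_K|\nabla u_t|^2\Big\rangle\Big)^{1/2}\Big]=o(1).\label{stable}
\end{equation}
Finally, we solve (\ref{frozen}) for $G$ and integrate by parts in space:
\[
\int\zeta^2\nabla u\cdot\nabla G=-\sum_{i=1}^dQ[\zeta\partial_iu]+\int|\nabla\zeta|^2|\nabla u|^2+\int(u_t-q-s\sigma\chi)\,\nabla\!\cdot(\zeta^2\nabla u).
\]
By (\ref{frozen}) and (\ref{grad}), $|\nabla\cdot(\zeta^2\nabla u)|\le C_\zeta(1+|u_t|)$. By (\ref{slow}), the average of the last integral is then at most $C_\zeta\sigma+o(1)$. Together with (\ref{stable}) this proves (\ref{key}).

We return to model (\ref{model}) and write $g=g(\rr,0)\exp(-\epsilon t)+\hat g$. Then $\partial_t\hat g=\epsilon(3e-\hat g)$ and $\hat g(\rr,0)=0$, so $|\hat g|\le6$ and, by (\ref{grad}), $|\nabla\hat g|\le6M$. The quantities
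\[
Y=\int\zeta^2|\nabla\hat g|^2,\qquad X=\int\zeta^2\,\nabla e\cdot\nabla\hat g
\]
are bounded by $C_\zeta$ for $t\ge1$, and they obey
\begin{equation}
dY/dt=2\epsilon(3X-Y).\label{Y}
\end{equation}
By the Poincar\'e inequality and the Lipschitz bound on $\hat g$, there is a $\beta>0$ such that $\int_{B_{R+1}}|\nabla\hat g|^2\le15\beta$ forces $\hat g$ to vary by at most $\delta_1/2$ over $B_{R+1}$. We choose, in this order, a logarithmic cutoff $\zeta$ equal to $1$ on $B_{R+1}$, then $\sigma\le\min(1,\sigma_0,\delta_1/4)$, and then $\tau_d$, so that each term on the right of (\ref{key}) is at most $\beta$. We also choose $\tau_1$ with $6\exp(-\tau_1)\le\sigma$.

Let $t_j=j\tau_d\ge\tau_1/\epsilon$ and $Y_j=Y(t_j)$. Let $X_j$ be the mean of $X$ over $[t_j,t_{j+1}]$, and let $\E_j$ denote the expectation given $s_0,\dots,s_{j-1}$. If this interval contains no pulse, we compare $e$ with the solution of (\ref{frozen}) that starts from $e(t_j)$, with $G=\hat g(t_j)$, $q=-g(\rr,0)\exp(-\epsilon t_j)$ and $s=s_j$. Over the interval, $g$ and $\nabla\hat g$ change by $O(\epsilon)$. Duhamel's formula and Gronwall's inequality then give $|e-u|+|\nabla(e-u)|=O(\epsilon)$. Hence (\ref{key}) yields $\E_jX_j\le4\beta$ for small $\epsilon$.

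The number of intervals that meet a pulse is bounded independently of $\epsilon$. From (\ref{Y}),
\[
Y_{j+1}=(1-2\epsilon\tau_d)Y_j+6\epsilon\tau_dX_j+O(\epsilon^2).
\]
Iterating from the first index $j_1$ with $t_{j_1}\ge\tau_1/\epsilon$, we find
\[
Y_j\le C_\zeta\exp[-2(\epsilon t_j-\tau_1)]+12\beta+O(\epsilon)+6\epsilon\tau_d\sum_{i=j_1}^{j-1}(1-2\epsilon\tau_d)^{j-1-i}(X_i-\E_iX_i).
\]
We choose $\tau_0>\tau_1$ so that the first term is at most $\beta$ for $t_j\ge\tau_0/\epsilon$. The last term is a sum of martingale differences, bounded by numbers $k_i$ with $\sum k_i^2=O(\epsilon)$. By the Azuma-Hoeffding inequality \cite{Azuma}, it exceeds $\beta$ with probability at most $\exp[-\beta^2/(2\sum k_i^2)]\le\exp(-c'/\epsilon)$, where $c'>0$.

We add these probabilities over the $O(1/\epsilon)$ relevant indices $j$, and over $O(L^2)$ centres that come within horizontal distance $1$ of every point of the tissue. The factor $1/\epsilon$ is absorbed by taking $c<c'$. Since $Y$ changes by $O(\epsilon)$ within an interval, we have $Y\le15\beta$ at all these centres and all relevant times, with probability at least (\ref{prob}). Then $g$ varies by at most $\delta_1/2+2\sigma\le\delta_1$ over every $B_R$. This proves (a).

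For (b) we treat the negative pulse. The positive pulse is handled in the same way after a change of sign, because the bounds (\ref{numbers}) cover both lobes. Let $U$ solve
\begin{equation}
\partial_tU=\nabla^2U-F(U)-A\chi_0,\qquad U(\rr,0)=2 .\label{U}
\end{equation}
By comparison with spatially constant sub- and supersolutions, $U$ decreases to a steady state $V$ with $h_--A/20\le V\le h_+$. This is the largest steady state below $2$. The convergence is uniform by periodicity. We show that $V\le h_-$. Since the constant $h_-$ is not a solution, the strong maximum principle then gives $V<h_-$.

For $d=2$, $V$ depends only on $x$. With $\Lambda=\ell/2$, it obeys
\begin{equation}
V''=F(V)+A\,\mathbf 1_{[0,b]}\ \text{ on }[0,\Lambda],\qquad V'(0)=V'(\Lambda)=0.\label{ode}
\end{equation}
As $F(V)\ge-A$, $V$ is nondecreasing on $[0,b]$. The quantity $V'^2/2-W(V)$ has derivative $AV'$ on $[0,b]$. On $[b,\Lambda]$ it is a constant $I$, so
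\[
I=A[V(b)-V(0)]-W(V(0))=-W(V(\Lambda))\le0 .
\]
If $V(0)\ge h_-$, then (\ref{numbers}) gives $V''\ge0.63$ on $[0,b]$. This would make $I\ge1.9\times0.63\,b^2/2-0.31>0.02$, which is impossible. So $V(0)<h_-$. Then $W(V(0))\le A[h_--V(0)]$, whence $A[V(b)-h_-]\le I\le0$ and $V(b)\le h_-$. If $V=h_-$ at some point of $[b,\Lambda]$, then $I\le0$ forces $V'=0$ there, and so $V\equiv h_-$ on $[b,\Lambda]$. Thus $V\le h_-$ everywhere, {\em however large $\Lambda$ is}.

For $d=3$, suppose first that the whole face is stimulated. The largest steady state then depends only on $z$ and obeys (\ref{ode}) with $\Lambda=H$, so it lies strictly below $h_-$. Now let $V_w(x,z)$ be the largest steady state for a single strip $|x|\le w/2$. As $w\to\infty$, $V_w$ decreases, and by elliptic estimates it converges locally uniformly to a steady state of the whole-face problem. Hence there is a $w(H)$ for which $V_w<h_-$ on the entire plane $x=0$.

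For periodic strips of this width, with any spacing, comparison gives $V<h_-$ on the planes $x=0$ and $x=\ell$. Between them $\nabla^2V\ge F(V)$, and $V<h_+$ by the strong maximum principle. Let $\Phi$ be the standing front, which solves $\Phi'=\sqrt{2W(\Phi)}$ and rises from $h_-$ to $h_+$. For very negative $x_0$ we have $V<\Phi(x-x_0)$ on $0\le x\le\ell$. Now increase $x_0$. A first contact cannot occur on the two planes, where $V<h_-<\Phi$. It cannot occur between them, by the strong maximum principle. Letting $x_0\to\infty$ gives $V\le h_-$.

In both dimensions, therefore, there are $\tau_w$ and $\gamma>0$ with $U(\rr,t)\le h_--\gamma$ for $t\ge\tau_w$. We take $\tau_w$ large enough for both signs of the pulse. Measure time from the start of a negative pulse. Since $f'\ge-3$, $\chi\ge\chi_0$ and $e\le2$,
\[
(e-U)(\tau_w)\le\exp(3\tau_w)\int_0^{\tau_w}\exp[(\tau_w-t)\nabla^2]\,\max(g_*-g,0)\,dt .
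\]
Choose $\delta\le0.005$ with $\delta\tau_w\exp(3\tau_w)\le\gamma/2$. The region $B_R$ then contributes at most $\gamma/2$. Elsewhere $g_*-g<8$. By the Gaussian decay of the heat kernel, this outer region contributes at most $\gamma/2$ on $B_{R'}$ once $R-R'$ is large. This proves (b).

To prove (c) we must protect a region from incoming waves during the long gaps between pulses. We use radial barriers of the kind introduced in Ref.~\cite{AW}. Put $\delta_1=\delta/6$, and let $S_\pm$ solve
\[
S''=F(S)+\delta_1/2,\qquad S(0)=h_\pm,\quad S'(0)=0 .
\]
Since $S'^2/2=W(S)+\delta_1(S-h_\pm)/2$, each $S_\pm$ increases and reaches $2$ at a finite argument $r_\pm$. Set $S_\pm=h_\pm$ for negative arguments, and regard $S_\pm(\varrho-\varrho_0)$ as a field on $B_{\varrho_0+r_\pm}$. For $\varrho_0\ge2\max S'_\pm/\delta_1$ we have
\[
\nabla^2S_\pm=S_\pm''+S_\pm'/\varrho\le F(S_\pm)+\delta_1 .
\]
Wherever $g-J\chi\ge g_*+\delta_1$, the field $S_-$ is thus a supersolution of the equation for $e$. So is $S_++2\exp(-15t)$, because $F$ has slope $15$ above $h_+$. Both are at least $2$ on their outer boundaries, so they bound $e$ there whatever happens outside. We take $R'=\varrho_0+\max r_\pm$, the corresponding $R$ from (b), and $\Delta=\delta_1/12$.

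Fix a point $\rr$, centre the barriers on it, and let $D$ be the value of $g(\rr)-g_*$ at the start of a cycle. During one cycle $g$ changes by at most $\delta_1$. Suppose that $D\ge4\delta_1$. By flatness, $g\ge g_*+2\delta_1$ on $B_R$ throughout the cycle. As $\sigma\le\delta_1$, both barriers apply between the pulses. At a time $t$ after the positive pulse ends, and until the negative pulse begins, $e(\rr)\le h_++2\exp(-15t)$. When the negative pulse ends, $e\le h_-\le S_-$ by (b), so $e(\rr)\le h_-$ for the rest of the cycle. By (\ref{theta}),
\[
\epsilon\int_{\rm cycle}3e(\rr,t)\,dt\le\Delta\, g_*+O(\epsilon).
\]
Meanwhile $g(\rr)\ge g_*+3D/4$. Integrating the equation for $g$, we find that the next value of $D$ is at most
\[
D-\tfrac34\Delta\, D+O(\epsilon)\le(1-\Delta/2)D .
\]
If instead $D<4\delta_1$, the next value is below $5\delta_1$. The mirror-image argument, with subsolutions that descend from $h_\pm$ to $-2$, gives the same bounds for $-D$. After $n$ cycles,
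\[
|g-g_*|\le\max\{5\delta_1,\,8(1-\Delta/2)^n\}
\]
everywhere. We choose $n$ so that this maximum is $5\delta_1$. The last pulse changes $g$ by at most $12\epsilon\tau_w\le\delta_1$, which proves (c). The constants have been fixed in the order $w$; $\tau_w,\delta$; $R',R,\Delta,n$; $\sigma,\tau_d,\tau_0$; $\epsilon_0$. None of them depends on $L$ or on the initial state.

It remains to prove (d). For one further unit of time $|g-g_*|\le0.01$, so comparison gives
\[
h_--0.0005-2\exp(-20t)\le e\le h_-+0.0005 .
\]
We reset the clock at the end of this unit. The linear system obtained from (\ref{model}) by setting $f(e)=20e$ and $J=0$ has the uniform solution
\[
\bar g=g_*\exp(-\lambda t),\qquad \bar e=-\bar g/(20-\lambda)<0,
\]
where $\lambda=O(\epsilon)$ is the small positive root of $\lambda=\epsilon[1+3/(20-\lambda)]$. For small $\epsilon$, our state lies within $0.002$ of $(\bar e,\bar g)$ in the norm $\|\cdot\|$. By (\ref{contract}), this distance decays exponentially under the linear evolution. In particular $e\le\bar e+0.002<e_1$ for all time, so the linear solution is also the solution of (\ref{model}). This proves (d) and completes the proof of Theorem 1.

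The constancy of $\epsilon$ is essential to Eq.~(\ref{Y}). For the original rates we can still guarantee defibrillation for every spacing, thickness and initial state, with no small parameter and no randomness, but we lose the low amplitude. Let $\alpha=1/450$ and $m=0.9/(0.3-\alpha)\simeq3.022$. Let $P$ solve
\[
-\nabla^2P+\kappa^2P=\chi,\qquad\kappa^2=20+m-\alpha>23,
\]
with the boundary conditions of the tissue. For any electrode of positive measure, $0<P_0\equiv\min P\le P\le1/23$.

\medskip\noindent{\bf Theorem 2.} {\em Take the original rates, with any values in $[1/75,1]$ on the switching lines, and any electrode of positive measure. Let $A'\ge(10/P_0)^{3/2}$. Apply $J=-A'\exp(-\alpha t)$ up to the time $t_2=450\ln(100A')$, and $J=0$ afterwards. Then every solution of (\ref{model}), from every initial state, has $e<e_1$ for $t\ge t_2$ and tends to $(0,0)$ uniformly and exponentially fast.}\medskip

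To prove this, put $\bar e=-A'P\exp(-\alpha t)$, $u=e-\bar e$ and $v=g-m\bar e$. Since $m-3=\alpha m/0.3$, the pair $(u,v)$ obeys (\ref{lin}) for $t<t_2$, with
\[
\mu=\frac{f(e)-f(\bar e)}{e-\bar e},\qquad\eta=\epsilon(e,g),\qquad\rho=\alpha m\Big(\frac1\eta-\frac1{0.3}\Big)\bar e ,
\]
and with $\mu=20$ where $e=\bar e$. We have $|\rho|\le\alpha m(75-10/3)|\bar e|<|\bar e|/2$. Moreover, $\rho\ne0$ only where $e\ge e_1$ or $g\ge1.8$. At such points $u\ge|\bar e|$ or $v\ge3|\bar e|$. Hence $|\rho|\le1.5\|(u,v)\|$ everywhere.

Up to the time $t_1=\alpha^{-1}\ln(A'P_0)$ we have $\bar e\le-1$. The function $f(e)-9.5e$ equals $10.5e$ for $e\le e_1$, and its minimum over $e\ge e_1$, attained at $e_2$, exceeds $-10.4$. It follows that $9.5\le\mu\le20$ for $t\le t_1$. Initially $\|(u,v)\|\le2+A'/23\le A'$. Applying (\ref{contract}) with $\eta_0/2=1/150=3\alpha$, we get
\[
\|(u,v)(t_1)\|\le A'(A'P_0)^{-3}\le10^{-3}.
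\]
As long as $\|(u,v)\|<e_1$ we have $e<e_1$ and $\mu=20$, so the norm keeps decaying until $t_2$. At that time $|\bar e|\le10^{-2}/23$, and therefore $\|(e,g)\|<0.0015<e_1$. From then on (\ref{contract}) applies to $(e,g)$ itself, with $\mu=20$ and $\rho=0$. This proves Theorem 2.

For our strips in $d=2$, $P_0=\sinh(\kappa b)/[\kappa^2\sinh(\kappa\ell/2)]$. For a fully stimulated face, $H$ replaces $\ell/2$. The pulse of Theorem 2 is thus independent of $L$, but its amplitude is exponential in $\ell$ or $H$, and it lasts tens of seconds or more. It is not a practical protocol. Theorem 1 avoids this growth in amplitude because the dither needs only to reach each point, however faintly, while the tissue's own fronts do the switching.

Many low-amplitude schemes have been proposed since Ref.~\cite{SPP}. They include biphasic overdrive pacing at one site \cite{BS}, sequential stimulation of an array of points \cite{SS}, resonant forcing \cite{MBB}, far-field pulses \cite{Luther,Otani}, and stimuli designed from a knowledge of the state \cite{MAP,DKF,GG}. Their success has been shown in simulations or experiments. To our knowledge none has been proved to work for every initial state, and recent simulations of optical control fail when too little of the surface is covered \cite{opto}. The waveform of Ref.~\cite{BS} is the closest to ours. There the negative phase shortens recovery so that paced waves can outrun the spirals. Our cycles instead regulate $g$, and our argument makes no use of the spiral frequency.

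The rigorous results we know of for such equations concern local feedback stabilisation \cite{BK}, feedback tracking of an output \cite{funnel}, and local controllability with a moving electrode \cite{KS}. They do not give global, open-loop extinction from fixed electrodes. For a single bistable equation, bounded boundary controls are generally blocked in large domains \cite{PTZ,RZ}. Pouchol, Tr\'elat and Zuazua \cite{PTZ} noted that this obstruction disappears on an interval when the two phases are balanced. Our fact (b) extends their observation to strips on one face of a wall. Facts (a) and (c), which bring an arbitrary turbulent state to this balance, are the new ingredients.

The proof of (a) draws on several classical ideas. The use of $\partial_iu$ to test stability is due to Casten and Holland and to Matano \cite{CHM}. Logarithmic cutoffs are standard in the study of stable planar patterns \cite{GhG}. The slow-motion estimate (\ref{slow}) is of the type established by Gallay and Slijep\v cevi\'c \cite{GS}. The bound (\ref{stable}) is a quantitative counterpart of Hirsch's principle that typical orbits of monotone systems avoid unstable states \cite{Hirsch}.

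Theorem 1 has limitations. We have not estimated $\epsilon_0$ or $w(H)$, and our argument would give a very small $\epsilon_0$ and wide strips for a thick wall. The spacing and thickness are fixed before $\epsilon$ is made small, so they may be large compared with the width of a front but are small compared with $1/\epsilon$. The protocol lasts many recovery times. Our amplitude is below the $57.3\,\mu$A/cm$^2$ of Ref.~\cite{SPP} for the same $f$ and, in $d=2$, the same line width, but the recovery rates differ. Whether a fixed low amplitude suffices for the original rates remains open.

To summarise, we have proved that a slowly recovering model ventricle of any thickness can be defibrillated from one face, with arbitrarily widely spaced electrodes and at one fixed, low amplitude. This holds for every initial state, with a failure probability that is exponentially small in $1/\epsilon$. The mechanism has a signature that simulations and experiments could look for: under alternating pulses the recovery variable should become uniform, at the stall value, before the activity ends.

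\end{document}
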